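\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{fac}[theo]{Fact}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem*{conv}{Conventions and notations}
\newtheorem*{org}{Organisation of the article}
\newtheorem*{qu}{Question}

\newlist{abc}{enumerate}{1}
\setlist[abc]{label={\rm\alph*)},leftmargin=*}
\newlist{iii}{enumerate}{1}
\setlist[iii]{label={\rm\roman*)},leftmargin=*}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\divi}{div}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\kb}{{\overline{k}}}
\newcommand{\bbF}{{\mathbb F}}
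\newcommand{\bbQ}{{\mathbb Q}}

\title[On prescribing the Galois operation on a Steiner hexad]{On prescribing the Galois operation \\on a Steiner hexad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Elsenhans and Jahnel: over an infinite field of characteristic not~$2$, every admissible Galois operation on 28 bitangents that fixes a Steiner hexad occurs for a nonsingular plane quartic. The proof rests on one polynomial identity. It needs no del Pezzo surfaces, no monodromy, and no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

A nonsingular plane quartic $C$ over a field $k$ of characteristic $\neq 2$ has 28 bitangents over~$\kb$, a count that goes back to J.~Pl\"ucker~\cite{Pl}. All of them are defined over~$k^\sep$, so that $\Gal(k^\sep/k)$ operates on the set $\Omega_C$ they form.

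This operation is subject to strong restrictions. Two distinct bitangents determine a nonzero $2$-torsion class
$$\textstyle \Pi(L,L') := [\frac12 C.L - \frac12 C.L'] \in \Pic(C_\kb)_2 \, .$$
Each of the 63 nonzero classes arises from six pairs, which are said to form a {\em Steiner hexad}. A permutation of $\Omega_C$ is {\em admissible\/} if it induces, via~$\Pi$, an automorphism of $\Pic(C_\kb)_2$ that respects the Weil pairing. Galois automorphisms have this property. A suitable numbering of the bitangents, called a {\em marking}, identifies the group of admissible permutations with a fixed subgroup $G \subset S_{28}$, isomorphic to $\Sp_6(\bbF_2)$.

\begin{qu}
Which homomorphisms $\Gal(k^\sep/k) \to G$ come from a marked nonsingular plane quartic over~$k$?
\end{qu}

For $k = \bbQ$, surjective examples were found by T.~Shioda~\cite{Shi} and R.~Ern\'e~\cite{Er}. A.-S.~Elsenhans and J.~Jahnel realised the subgroups fixing a bitangent over $\bbQ$ through their work on cubic surfaces~\cite{EJ15}, and treated those fixing a Cayley octad over infinite fields~\cite{EJ19}. Over finite fields, the analogous question for del Pezzo surfaces has been answered in degrees at least two, see~\cite{LT}, and recently in degree one by L.~Karras~\cite{Ka}, who blows up points on a cuspidal cubic and applies Galois descent.

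This article is concerned with the stabiliser $U_{63} \subset G$ of a Steiner hexad. We give a new proof of the main result of~\cite{EJ17}.

\begin{theo}[Elsenhans and Jahnel]
\label{general}
Let\/ $k$ be an infinite field of characteristic not\/~$2$, let\/ $l/k$ be a Galois extension, and let
$$i\colon \Gal(l/k) \hookrightarrow U_{63}$$
be an injective homomorphism. Then there is a marked nonsingular plane quartic over\/~$k$ whose 28 bitangents have\/ $l$ as their field of definition, every\/ $\sigma \in \Gal(l/k)$ operating on them as\/~$i(\sigma)$.
\end{theo}

The curve is quickly described. The group $U_{63}$ operates on the twelve lines of the hexad by signed permutations of six letters. Choose $u_1, \ldots, u_6 \in l$ such that the Galois group permutes $\pm u_1, \ldots, \pm u_6$ accordingly, and put
$$P(s) := \prod_{j=1}^6 (s-u_j) \, , \qquad R(s) := s^6 + s^5 + as^4 + (x+b)s^3 + xs^2 + ys + c \, .$$
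For $c = P(0)$ and suitable constants $a,b \in k$, one has
\begin{equation}
\label{key}
P(s)P(-s) - R(s)R(-s) = s^2\, \Phi(s^2) \, ,
\end{equation}
where $\Phi$ is a quadratic polynomial with coefficients in $k[x,y]$. The quartic is the zero set of the discriminant of~$\Phi$, and the hexad consists of the lines $R(\pm u_j) = 0$.

\begin{rems}
\leavevmode
\begin{iii}
\item
After a change of coordinates, these are the curves used in~\cite{EJ17}, cf.\ Remark~\ref{compare}. What is new is their description by~(\ref{key}) and the proof it leads to.

In~\cite{EJ17}, the hexad and the group $U_{63}$ are studied on del Pezzo surfaces. Nonsingularity is obtained from a discriminant computed by machine, together with a density argument. Finally, there remain two candidates, one for each sign of~$c$, and an argument with \'etale fundamental groups shows that one of them works. Here, nonsingularity is read off from~(\ref{key}), and the sign is settled by evaluating (\ref{key}) at the roots of~$R-P$.
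\item
Writing a quartic as the discriminant of a quadratic family of conics, six of which are pairs of bitangents, is classical~\cite[Chapter~6]{Do}. The shape of~(\ref{key}) was suggested by the factorisation used in the simultaneous resolution of singularities of type~$D_n$, cf.~\cite{KM}. The choice of the $u_j$ by means of a normal basis is a standard device, which also occurs in~\cite[Section~4.1]{Ka}.
\end{iii}
\end{rems}

\begin{org}
In Section~\ref{zwei}, we recall the classical combinatorics of the bitangents and attach a parity to each labelling of a Steiner hexad. Section~\ref{drei} contains the construction. In Section~\ref{vier}, we compute the parity of the hexad constructed and deduce Theorem~\ref{general}.
\end{org}

\begin{conv}
All fields have characteristic $\neq 2$. We put $J := \{\pm1, \ldots, \pm6\}$. A {\em signed permutation\/} is a permutation of $J$ commuting with $j \mapsto -j$. It is {\em even\/} if it sends an even number of positive indices to negative ones.
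\end{conv}

\section{Generalities on bitangents and Steiner hexads}
\label{zwei}

\begin{ttt}[Hesse's notation]
Let $V$ be the $\bbF_2$-vector space of the subsets of $\{1,\ldots,8\}$ of even size, modulo passing to the complement. Addition is the symmetric difference, and $\langle X,Y \rangle := \#(X \cap Y) \bmod 2$ is a symplectic form. Let $\Omega$ be the set of the 28 subsets of size two. For distinct $X,Y \in \Omega$, put $\Pi(X,Y) := X+Y \in V$.

Then $G$ is the group of all permutations $g$ of $\Omega$ that are compatible, via~$\Pi$, with some $\overline{g} \in \Sp(V)$. A {\em marking\/} of a quartic $C$ is a bijection $\Omega_C \to \Omega$ that is compatible, via~$\Pi$, with a symplectic isomorphism $\Pic(C_\kb)_2 \to V$.
\end{ttt}

From the theory of plane quartics, we need only the facts that already enter the formulation of Theorem~\ref{general}.

\begin{fac}
\label{classical}
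\leavevmode
\begin{abc}
\item
Every nonsingular plane quartic over a field\/ $k$ has a marking, and its bitangents are defined over\/~$k^\sep$.
\item
The map\/ $g \mapsto \overline{g}$ is an isomorphism\/ $G \to \Sp(V)$. In particular, $G$ has order\/ $1\,451\,520$ and is transitive on the 63 Steiner hexads.
\end{abc}
\end{fac}

This is the usual dictionary between bitangents, odd theta characteristics, and quadratic forms of Arf invariant one that refine the Weil pairing. See \cite[Chapter~5 and Section~6.1]{Do} and, for fields of any characteristic $\neq 2$, \cite{Mu} and~\cite{BPS}. The quadratic form on $V$ that belongs to $X \in \Omega$ is $Y \mapsto \frac12 \#Y + \langle X,Y\rangle$.

\begin{defi}
A {\em labelled hexad}, in $\Omega_C$ or in $\Omega$, is a family $(L_j)_{j \in J}$ such that $\{L_1,L_{-1}\}, \ldots, \{L_6,L_{-6}\}$ are the six pairs of a Steiner hexad. We call it {\em even\/} if
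$$\Pi(L_1,L_2) + \Pi(L_3,L_4) + \Pi(L_5,L_6) = 0 \, .$$
Both notions are preserved by markings and by the elements of~$G$.
\end{defi}

By transitivity, we may take $U_{63}$ to be the stabiliser of $\eta := \{7,8\} \in V$. The hexad $\Pi^{-1}(\eta)$ consists of the six pairs $\{\{j,7\},\{j,8\}\}$. We label it by
$$X_j := \{j,7\}, \;\; X_{-j} := \{j,8\} \;\;\text{ for } 1 \leq j \leq 5 \, , \qquad X_6 := \{6,8\}, \;\; X_{-6} := \{6,7\} \, .$$
This labelling is even, since $X_1 + \cdots + X_6 = \{1,\ldots,8\} = 0$ in~$V$.

\begin{lem}
\label{hexad}
\leavevmode
\begin{abc}
\item
The group\/ $U_{63}$ operates on the\/ $X_j$ by even signed permutations.
\item
An element of\/ $G$ that fixes every\/ $X_j$ is the identity.
\item
If\/ $(L_j)_{j \in J}$ is an even labelled hexad of a nonsingular plane quartic, then there is a marking\/ $m$ such that\/ $m(L_j) = X_j$ for all\/ $j \in J$.
\end{abc}
\end{lem}

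\begin{proof}
a) The sum $X_1 + \cdots + X_6$ is unaffected by permuting the six pairs, and changes by $\eta$ when the two members of a pair are interchanged. Hence, the even labellings of $\Pi^{-1}(\eta)$ are exactly those obtained from $(X_j)$ by an even signed permutation. They are permuted by~$U_{63}$.

b) If $g$ fixes every $X_j$, then $\overline{g}$ fixes the vectors $\{h,j\} = \Pi(\{h,7\},\{j,7\})$, for $1 \leq h < j \leq 6$. These span the hyperplane~$\eta^\perp$. Being symplectic, $\overline{g}$ is thus either the identity or the transvection $v \mapsto v + \langle v,\eta\rangle \eta$. In the second case, Fact~\ref{classical}.b) shows that $g$ is induced by the transposition~$(7\,8)$. But this moves~$X_1$.

c) By b), the group $U_{63}$ operates freely on the $2^5 \cdot 6! = 23\,040$ even labellings of $\Pi^{-1}(\eta)$. Its order is $1\,451\,520/63 = 23\,040$, so the operation is transitive. Take a marking that sends the given hexad to $\Pi^{-1}(\eta)$ and compose it with the appropriate element of~$U_{63}$.
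\end{proof}

\begin{ttt}[Square classes]
\label{squares}
Let $K := \kb(C)$ be the function field. Sending a divisor class $[E]$ with $2E = \divi(f)$ to the class of $f$ defines an injective homomorphism
$$\Pic(C_\kb)_2 \hookrightarrow K^*/(K^*)^2 \, .$$
For bitangents $L$ and $L'$ with affine equations $r = 0$ and $r' = 0$, the image of $\Pi(L,L')$ is the class of~$r/r'$, which is also that of~$rr'$.
\end{ttt}

\section{Quartics with prescribed Galois operation I--\\The equation}
\label{drei}

Let $k$ be a field and $u_1, \ldots, u_6 \in \kb$. We put $u_{-j} := -u_j$ and assume that
\begin{equation}
\label{gen}
\text{the twelve $u_j$ are distinct, and no sum } \pm u_1 \pm \cdots \pm u_6 \text{ equals } 1 \, .
\end{equation}
In particular, the $u_j$ are nonzero. Write $P(s) := \prod_{j=1}^6 (s-u_j)$ and $c := u_1 \cdots u_6$. Then $P(s)P(-s) = F(s^2)$, for the separable polynomial
$$F(T) := \prod_{j=1}^6 (T-u_j^2) = T^6 + a_5T^5 + \cdots + a_1T + c^2 \, .$$
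Let $x$ and $y$ be coordinates on the affine plane. We put $a := \frac{a_5+1}2$, $b := \frac{a^2-a_4}2$,
$$A(T) := T^3 + aT^2 + xT + c \, , \qquad B(T) := T^2 + (x+b)T + y \, ,$$
and $R(s) := A(s^2) + sB(s^2)$. The polynomial $A^2 - TB^2$ begins with $T^6 + (2a-1)T^5 + (a^2-2b)T^4$ and has constant term~$c^2$. These four terms agree with those of~$F$. Therefore,
\begin{equation}
\label{keyT}
F - A^2 + TB^2 = T\,\Phi \, , \qquad \Phi(T) = q_2T^2 + q_1T + q_0 \, ,
\end{equation}
which, for $T = s^2$, is identity~(\ref{key}). The coefficients are
\begin{align*}
q_2 &= (x+b)^2 + 2y - 2ax + a_3 - 2c \, , \\
q_1 &= 2(x+b)y - x^2 + a_2 - 2ac \, , \\
q_0 &= y^2 - 2cx + a_1 \, .
\end{align*}
Let $C_u$ be the projective plane curve with the affine equation
$$Q := q_1^2 - 4q_0q_2 = 0 \, .$$
Completing the square, one finds, for every $t \in \kb$,
\begin{equation}
\label{square}
Q = (2q_2t + q_1)^2 - 4q_2\Phi(t) \, .
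\end{equation}
Finally, for $j \in J$, the polynomial $r_j := R(u_j)$ is of degree one in $x$ and~$y$. We denote the line $r_j = 0$ by~$L_j$.

\begin{prop}[A quartic with an explicit Steiner hexad]
\label{constr}
Assume\/~{\rm (\ref{gen})}.
\begin{abc}
\item
The curve\/ $C_u$ is a nonsingular quartic.
\item
The lines\/ $L_j$, for\/ $j \in J$, are bitangents of\/ $C_u$ and form a labelled hexad.
\end{abc}
\end{prop}

\begin{proof}
a) The part of degree four of $Q$ is $x^3(x-4y)$. Thus, the only point at infinity that could be singular is $(0:1:0)$. It is not, because $y^3$ occurs in $Q$ with coefficient~$-8$.

Suppose that $p$ is a singular point in the affine plane. We indicate evaluation at $p$ by an index and distinguish two cases.\smallskip

\noindent
{\em First case.} $q_2(p) = 0$.

\noindent
Then $Q(p) = 0$ yields $q_1(p) = 0$, and hence $0 = \frac{\partial Q}{\partial y}(p) = -8q_0(p)$. Therefore $\Phi_p = 0$, and (\ref{key}) becomes $R_p(s)R_p(-s) = P(s)P(-s)$. Consequently, $R_p(s) = \prod_{j=1}^6 (s \pm u_j)$ for some choice of signs. The coefficient of $s^5$ gives $\pm u_1 \pm \cdots \pm u_6 = 1$, contrary to~(\ref{gen}).\smallskip

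\noindent
{\em Second case.} $q_2(p) \neq 0$.

\noindent
Then $\Phi_p$ has a double root $t \in \kb$. Both $\Phi(t)$ and $2q_2t+q_1$ vanish at~$p$, so (\ref{square}) shows that the partial derivatives of $\Phi(t)$ with respect to $x$ and $y$ vanish there, too. By~(\ref{keyT}),
$$\frac{\partial\Phi}{\partial y} = 2B \quad\text{and}\quad \frac{\partial\Phi}{\partial x} = 2TB - 2A \, .$$
Hence $A_p(t) = B_p(t) = 0$. But then $F = T\Phi_p + A_p^2 - TB_p^2$ is divisible by $(T-t)^2$, whereas $F$ is separable.\smallskip

b) Substituting $s = u_j$ into (\ref{key}), we obtain $u_j^2\Phi(u_j^2) = -r_jr_{-j}$. Thus, (\ref{square}) reads
$$Q = (2q_2u_j^2 + q_1)^2 + 4u_j^{-2} q_2\, r_j r_{-j} \, .$$
In particular, $Q$ restricts to a square on~$L_j$, so that $L_j$ is a bitangent. Moreover, $q_2r_jr_{-j}$ is a square in~$\kb(C_u)$. It is nonzero, since no nonzero polynomial of degree less than four vanishes on~$C_u$.

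The line $L_j$ has slope $-u_j^2-u_j$. The slopes of $L_j$ and $L_{-j}$ therefore differ and add up to~$-2u_j^2$. Hence, the $\{L_j,L_{-j}\}$ are six different pairs of distinct bitangents. By~\ref{squares}, they all have the same image under~$\Pi$, namely the class that corresponds to~$q_2$.
\end{proof}

\begin{rem}
\label{compare}
The substitution $(T_0,T_1,T_2) = (x+b,y,1)$ identifies $C_u$ with the curve called $C_{F,-c}$ in \cite[Proposition~3.5]{EJ17}. We make no use of this.
\end{rem}

\section{Quartics with prescribed Galois operation II--\\The parity}
\label{vier}

Up to now, only the equation $c^2 = F(0)$ has been used. The next result depends on our choice of the sign, $c = P(0)$.

\begin{prop}
\label{parity}
Under assumption\/~{\rm (\ref{gen})}, the labelled hexad\/ $(L_j)_{j \in J}$ of\/ $C_u$ is even.
\end{prop}

\begin{proof}
By~\ref{squares}, we have to show that $r_1 \cdots r_6$ is a square in $K = \kb(C_u)$.

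As $R(0) = P(0)$, we may write $R(s) - P(s) = sN(s)$. The polynomial $N \in K[s]$ has degree four, its leading coefficient $d = 1 + u_1 + \cdots + u_6$ being nonzero by~(\ref{gen}). Its other coefficients are, in descending order and up to additive constants, $0$, $x$, $x$, and~$y$. In particular, its roots $n_1, \ldots, n_4 \in \overline{K}$ are nonzero. Since $r_j = u_jN(u_j)$ for $j = 1, \ldots, 6$, we have
\begin{equation}
\label{res1}
r_1 \cdots r_6 = c\,d^6 \prod_{\mu=1}^4 P(n_\mu) \, .
\end{equation}
On the other hand, $R(n_\mu) = P(n_\mu)$, so that (\ref{key}) yields
\begin{align*}
n_\mu^2\,\Phi(n_\mu^2) &= P(n_\mu) \big( P(-n_\mu) - R(-n_\mu) \big) \\
&= n_\mu P(n_\mu) N(-n_\mu) = 2d\, n_\mu^2\, P(n_\mu) \prod_{\nu \neq \mu} (n_\mu + n_\nu) \, .
\end{align*}
Cancelling $n_\mu^2$ and multiplying the four equations, we find
\begin{equation}
\label{res2}
\prod_{\mu=1}^4 \Phi(n_\mu^2) = (2d)^4 D^2 \prod_{\mu=1}^4 P(n_\mu) \, , \quad\text{for}\quad D := \prod_{\mu<\nu} (n_\mu + n_\nu) \in K \, .
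\end{equation}
The discriminant of $\Phi$ vanishes in~$K$, hence $\Phi(T) = q_2(T-t)^2$ for some $t \in K$. The left hand side of (\ref{res2}) is thus the square of $q_2^2 \prod_\mu (n_\mu^2 - t) \in K$. As $c \in \kb$ is a square, too, the assertion follows from (\ref{res1}) and~(\ref{res2}), provided that $D \neq 0$.

In terms of the elementary symmetric functions $e_1, \ldots, e_4$ of the~$n_\mu$, one has
$$D = e_1e_2e_3 - e_3^2 - e_1^2e_4 \, .$$
Up to additive constants, $e_1, \ldots, e_4$ are $0$, $x/d$, $-x/d$, and~$y/d$. Hence $D$ is given by a polynomial of degree at most two in $x$ and~$y$. This polynomial involves $y$ if $e_1 \neq 0$, and equals $-e_3^2$ if $e_1 = 0$. In both cases, it is nonzero and so does not vanish on~$C_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
{\em First step.} The parameters.

\noindent
Put $\Gamma := \Gal(l/k)$, which is a finite group. By Lemma~\ref{hexad}.a), the rule $i(\sigma)(X_j) = X_{\sigma j}$ defines an operation of $\Gamma$ on $J$ by even signed permutations. Choose twelve distinct elements $\lambda_j \in k$ with $\lambda_{-j} = -\lambda_j$, and a normal basis $(\tau(\alpha))_{\tau \in \Gamma}$ of~$l/k$. The elements
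$$u_j := \sum_{\tau \in \Gamma} \lambda_{\tau^{-1}j}\, \tau(\alpha) \in l \qquad (j \in J)$$
satisfy $u_{-j} = -u_j$ and $\sigma(u_j) = u_{\sigma j}$. They are distinct, as the coefficient of $\alpha$ in $u_j$ is~$\lambda_j$. Since $k$ is infinite, we may multiply all of them by a common factor from $k^*$ in such a way that none of the sums $\pm u_1 \pm \cdots \pm u_6$ equals~$1$. Then (\ref{gen}) holds.\smallskip

\noindent
{\em Second step.} The curve.

\noindent
The polynomial $F$ is $\Gamma$-invariant. So is $c = u_1 \cdots u_6$, because the signed permutations are even. Hence $R$ and $Q$ have coefficients in~$k$. By Proposition~\ref{constr}, $C_u$ is a nonsingular quartic over~$k$. Moreover, $\sigma(r_j) = R(u_{\sigma j}) = r_{\sigma j}$, so that $\sigma(L_j) = L_{\sigma j}$.\smallskip

\noindent
{\em Third step.} The 28 bitangents.

\noindent
Proposition~\ref{parity} and Lemma~\ref{hexad}.c) provide a marking $m$ of $C_u$ with $m(L_j) = X_j$ for all~$j$. Let $\sigma \in \Gal(k^\sep/k)$. As $\Pi$ and the Weil pairing are Galois equivariant, the permutation $m \circ \sigma \circ m^{-1}$ belongs to~$G$. By the second step, it agrees with $i(\sigma|_l)$ on every~$X_j$. Lemma~\ref{hexad}.b) now shows that
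$$m \circ \sigma \circ m^{-1} = i(\sigma|_l) \, .$$
Finally, $i$ is injective, so $\sigma$ fixes all the bitangents if and only if it is the identity on~$l$. As the bitangents are defined over~$k^\sep$, their field of definition is exactly~$l$.
\end{proof}

\begin{rem}
The size of $k$ matters only in the first step, where twelve distinct elements $\lambda_j$ are needed and at most 64 factors have to be avoided. The proof therefore also covers the finite fields of odd order $q \geq 67$.
\end{rem}

\begin{ex}
Let $k = \bbQ$ and let the $u_j$ be the roots of $s^{12}+9$, labelled such that $c = 3$. They are algebraic integers lying in every prime above~$3$, so (\ref{gen}) is satisfied. Here $F = T^6+9$, $a = \frac12$, and $b = \frac18$. Thus, the quartic
$$\textstyle \big(2(x+\frac18)y - x^2 - 3\big)^2 = 4\,(y^2-6x)\big((x+\frac18)^2 + 2y - x - 6\big)$$
is nonsingular, and the field of definition of its 28 bitangents is the splitting field of~$s^{12}+9$.
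\end{ex}

\frenchspacing
\begin{thebibliography}{EJ19}

\bibitem[BPS]{BPS}
Bruin, N., Poonen, B., and Stoll, M.: Generalized explicit descent and its application to curves of genus~3, {\em Forum Math.\ Sigma\/} {\bf 4} (2016), e6

\bibitem[Do]{Do}
Dolgachev, I.\,V.: Classical Algebraic Geometry: a modern view, {\em Cambridge University Press,} Cambridge 2012

\bibitem[EJ15]{EJ15}
Elsenhans, A.-S.\ and Jahnel, J.: Moduli spaces and the inverse Galois problem for cubic surfaces, {\em Trans.\ AMS\/} {\bf 367} (2015), 7837--7861

\bibitem[EJ17]{EJ17}
Elsenhans, A.-S.\ and Jahnel, J.: On plane quartics with a Galois invariant Steiner hexad, {\tt arXiv:1708.00071}, version dated November 26, 2018

\bibitem[EJ19]{EJ19}
Elsenhans, A.-S.\ and Jahnel, J.: On plane quartics with a Galois invariant Cayley octad, {\em Eur.\ J.\ Math.} {\bf 5} (2019), 1156--1172

\bibitem[Er]{Er}
Ern\'e, R.: Construction of a del Pezzo surface with maximal Galois action on its Picard group, {\em J.\ Pure Appl.\ Algebra\/} {\bf 97} (1994), 15--27

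\bibitem[Ka]{Ka}
Karras, L.: Del Pezzo surfaces of degree 1 over finite fields, {\em Preprint\/} (2026), {\tt arXiv:2612.39525}

\bibitem[KM]{KM}
Katz, S.\ and Morrison, D.\,R.: Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups, {\em J.\ Algebraic Geom.} {\bf 1} (1992), 449--530

\bibitem[LT]{LT}
Loughran, D.\ and Trepalin, A.: Inverse Galois problem for del Pezzo surfaces over finite fields, {\em Math.\ Res.\ Lett.} {\bf 27} (2020), 845--853

\bibitem[Mu]{Mu}
Mumford, D.: Theta characteristics of an algebraic curve, {\em Ann.\ Sci.\ \'Ecole Norm.\ Sup.}~(4) {\bf 4} (1971), 181--192

\bibitem[Pl]{Pl}
Pl\"ucker, J.: Solution d'une question fondamentale concernant la th\'eorie g\'en\'erale des courbes, {\em J.\ reine angew.\ Math.} {\bf 12} (1834), 105--108

\bibitem[Shi]{Shi}
Shioda, T.: Plane quartics and Mordell-Weil lattices of type $E_7$, {\em Comment.\ Math.\ Univ.\ St.\ Pauli\/} {\bf 42} (1993), 61--79

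\end{thebibliography}

\end{document}
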